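\documentclass[11pt]{amsart}
\usepackage{amssymb}
\parskip=\smallskipamount
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\db}{\overline{\partial}}
\newcommand{\MA}{\operatorname{MA}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\im}{\operatorname{Im}}
\numberwithin{equation}{section}

\begin{document}
\title{Weighted approximation in holomorphic vector bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $h_j$ be singular Griffiths semipositive metrics decreasing to $h$ on a vector bundle of rank $r$ over a Stein manifold of dimension $n$, and let $s\ge0$. We prove that the $L^2$ spaces of holomorphic $n$-forms defined by $h_j(\det h_j)^s$ have dense union in the space defined by $h(\det h)^s$ if $n=1$, $r=1$ or $s\ge1$. For every other triple $(n,r,s)$ we give an example on $\C^n$ in which all the approximating spaces are zero and the limit space has infinite dimension.
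\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $X$ be a connected Stein manifold of dimension $n$ and let $E\to X$ be a holomorphic vector bundle of rank $r$. Let $h$ be a singular Hermitian metric on $E$ with $0<\det h<\infty$ almost everywhere, and denote its dual by $g$. One calls $h$ \emph{Griffiths semipositive} if $\log|u|_g^2$ is plurisubharmonic (psh) on the total space of $E^*$ \cite{BP}. In this case $g$ is locally bounded and $\log\det g$ is psh in every local frame \cite{R}. For $s\ge0$ put
$$
H_s(h):=\Big\{F\in H^0\big(X,K_X\otimes E\otimes(\det E)^s\big):\ \int_X|F|_h^2(\det h)^s<\infty\Big\}.
$$
When $s$ is not an integer we assume that $\det E$ is trivialized, so that $\det h$ is a function. Since $h$ is locally bounded from below, $H_s(h)$ is a Hilbert space with a reproducing kernel $K_{s,h}$. For $h=e^{-\varphi}$ on the trivial line bundle over a domain in $\C^n$, $H_0(h)$ is the space $H(\varphi)$ of holomorphic functions with $\int|f|^2e^{-\varphi}d\lambda<\infty$, where $d\lambda$ is Lebesgue measure.

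We write $h_j\searrow h$ if all these metrics are Griffiths semipositive and $h_j$ decreases to $h$ almost everywhere. The spaces $H_s(h_j)$ then increase, and their union may be a proper subspace of $H_s(h)$ \cite{FW}. The approximation problem is to decide whether the union is dense. It goes back to Taylor \cite{T}, whose theorem was sharpened by Forn\ae ss and Wu.

\begin{theorem}[\cite{FW}]\label{FW}
If psh functions $\varphi_j$ on $\C^n$ increase to a psh function $\varphi$ and $\epsilon>0$, then $\bigcup_jH(\varphi_j+\epsilon\log(1+|z|^2))$ is dense in $H(\varphi+\epsilon\log(1+|z|^2))$.
\end{theorem}

Wu and Forn\ae ss \cite{WF} asked whether the extra weight is needed, and they removed it for $n=1$. Li and Zhou extended Theorem \ref{FW} to line bundles on Stein manifolds (see the introduction of \cite{XY}). Xiao and Yu recently treated higher rank.

\begin{theorem}[\cite{XY}]\label{XY}
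Suppose that $h_j\searrow h$ and that all the metrics are Nakano semipositive. If $\Psi$ is a psh exhaustion of $X$ which is bounded below, then $\bigcup_jH_0(h_je^{-\Psi})$ is dense in $H_0(he^{-\Psi})$. If $X$ is hyperconvex, the same holds with $\Psi=0$.
\end{theorem}

We determine exactly when Griffiths semipositivity gives density, with no extra weight and no further assumption on $X$.

\begin{theorem}\label{main}
Let $n,r\ge1$ and $s\ge0$.
\begin{enumerate}
\item[(i)] If $n=1$, or $r=1$, or $s\ge1$, then $\bigcup_jH_s(h_j)$ is dense in $H_s(h)$ whenever $h_j\searrow h$.
\item[(ii)] If $n\ge2$, $r\ge2$ and $s<1$, there are metrics $h_j\searrow h$ on the trivial bundle of rank $r$ over $\C^n$ such that
$$H_s(h_j)=\{0\}\ \text{ for all }j,\qquad \dim H_s(h)=\infty .$$
Moreover $h$ is smooth, and on each compact set $h_j=h$ for large $j$.
\end{enumerate}
\end{theorem}

\begin{remark}
The threshold $s=1$ is the exponent in the theorem of Demailly and Skoda \cite{DS}, by which $E\otimes\det E$ is Nakano semipositive. For $r=2$ the metrics in (ii) contain a factor $e^{-\Psi}$ with $\Psi$ a nonnegative psh exhaustion. Thus Theorem \ref{XY} is false for Griffiths semipositive metrics. The case $n=1$ extends the theorem of \cite{WF} to all bundles on all open Riemann surfaces. The case $r=1$, to which we reduce the case $s\ge1$, allows $\epsilon=0$ in Theorem \ref{FW}. We do not decide whether density holds for all Nakano semipositive metrics when $n,r\ge2$ and $s<1$.
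\end{remark}

The local counterpart of the problem enters through the following result.

\begin{theorem}[Strong openness, \cite{GZ}, \cite{L}]\label{SO}
Let psh functions $\varphi_j$ on an open set $U$ increase almost everywhere to a psh function $\varphi$. If $f\in\mathcal O(U)$, $\int_U|f|^2e^{-\varphi}d\lambda<\infty$ and $V\Subset U$, then $\int_V|f|^2e^{-\varphi_j}d\lambda<\infty$ for large $j$.
\end{theorem}

Theorem \ref{main} also settles the convergence of the kernels.

\begin{theorem}\label{kernel}
In the cases of Theorem \ref{main}(i), $K_{s,h_j}\to K_{s,h}$ locally uniformly on $X\times X$ whenever $h_j\searrow h$. For all other $(n,r,s)$ this can fail.
\end{theorem}

The metrics define ball bundles $B_j=\{u\in E^*:|u|_{g_j}<1\}$ and $B=\{u\in E^*:|u|_g<1\}$. For $r=1$ these are Hartogs domains.

\begin{theorem}\label{balls}
For all $n$ and $r$, if $h_j\searrow h$, the Bergman kernel forms of $B_j$ converge to that of $B$ locally uniformly on $B\times B$.
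\end{theorem}

The main difficulty in (i) is to find cutoff functions which are compatible with the $L^2$ estimate for $h_j$. On Riemann surfaces they come from the diamagnetic inequality. In higher dimension they come from Monge--Amp\`ere equations, one of which depends on the test form in the estimate. This localizes the argument that Popovici \cite{P}, building on work of Chiose and J. Xiao, used for differences of nef classes, and that Lehmann and Xiao \cite{LX} extended to intermediate degrees. Related ideas on compact manifolds are the comparison of singularity types by their masses \cite{DDL} and the approximation of envelopes by exponential equations \cite{Bm}.

Section 2 collects estimates for the Monge--Amp\`ere operator. In Section 3 we use them to compare two members of an increasing sequence of weights. The two parts of Theorem \ref{main} are proved in Sections 4 and 5, and Theorems \ref{kernel} and \ref{balls} in Section 6.

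\section{Plurisubharmonic functions and the Monge--Amp\`ere operator}

By a \emph{Riemann domain} we mean a connected Stein manifold $\Omega$ with a locally biholomorphic map $z:\Omega\to\C^n$. In this section and the next, $n\ge2$. We write $dd^c=i\partial\db$, $\omega=dd^c|z|^2$ and $\MA(u)=(dd^cu)^n$. For a psh function $u\not\equiv-\infty$, let $u^\epsilon$ be its standard mollification plus $\epsilon|z|^2$. On any compact set, $u^\epsilon$ is smooth and strictly psh for small $\epsilon$, and it decreases to $u$ as $\epsilon\searrow0$.

Let $D\Subset\Omega$ be a smoothly bounded domain with a strictly psh defining function $\varrho$. We use three standard facts, see \cite{BT} and \cite{D}.

\begin{enumerate}
\item[(F1)] (Comparison principle.) Let $u,u_1,u_2$ be smooth and psh on $\overline D$, let $T=(dd^cu)^{n-q}$, and suppose $G=\{u_1<u_2\}\Subset D$. Then
$$\int_GT\wedge(dd^cu_2)^q\le\int_GT\wedge(dd^cu_1)^q.$$
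\item[(F2)] (Chern--Levine--Nirenberg.) If $L\Subset V\Subset\Omega$ and $u,u_1,\dots,u_n$ are psh on $V$ with $|u_i|\le M$, then
$$\int_L|u|\,dd^cu_1\wedge\dots\wedge dd^cu_n\le C_{L,V}M^n\int_V|u|\,d\lambda.$$
For smooth $u_i\le M$ it suffices that $u_i\ge-M$ on the part of $L$ over which we integrate, since we can pass to $\max(u_i,-M-1)$.
\item[(F3)] If $L\Subset V$ and $V$ is connected, every negative psh function $u$ on $V$ satisfies $\int_L|u|\,d\lambda\le C_{L,V}\inf_L|u|$.
\end{enumerate}

The next inequality is taken from \cite{P} and \cite{LX}.

\begin{lemma}\label{point}
Let $\alpha>0$ and $\beta\ge0$ be $(1,1)$-forms and let $T$ be a positive $(n-q,n-q)$-form. Identifying top degree forms with their densities, we have
$$\alpha^n\,(T\wedge\beta^q)\le\binom nq(T\wedge\alpha^q)\,(\alpha^{n-q}\wedge\beta^q).$$
\end{lemma}

\begin{proof}
At a point, diagonalize so that $\alpha$ is the identity and $\beta$ has eigenvalues $\beta_i$. For $|I|=q$ let $\beta_I=\prod_{i\in I}\beta_i$, and let $T_I\ge0$ be the diagonal coefficient of $T$ complementary to $I$. The claim reads $\sum T_I\beta_I\le\sum T_I\sum\beta_I$.
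\end{proof}

\begin{lemma}\label{dir}
Let $a$ be smooth and strictly psh on $\overline D$, and let $\sigma\ge0$ be a smooth $(n,n)$-form on $\overline D$. Each of the equations
$$\MA(a+w)=e^w\MA(a)+\sigma,\qquad \MA(a+w)=e^w(\MA(a)+\sigma)$$
has a unique solution $w\in C^\infty(\overline D)$ with $a+w$ strictly psh and $w|_{\partial D}=0$. It satisfies $w\le0$.
\end{lemma}

\begin{proof}
By \cite{CKNS} for domains in $\C^n$, and by \cite[Theorem 1.1]{GL} for manifolds, the Dirichlet problem for $\MA(u)=f(z,u)\omega^n$ with $f$ smooth and positive has a smooth strictly psh solution provided it has a smooth strictly psh subsolution with the given boundary values. Here $a+C\varrho$ is a subsolution for large $C$. The right hand sides are strictly increasing in $w$. Evaluating at an interior maximum of a difference therefore shows that subsolutions lie below supersolutions. This gives uniqueness and $w\le0$.
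\end{proof}

\begin{lemma}\label{cap}
Let $w$ solve the first equation of Lemma \ref{dir} and put $\Lambda=\int_D\sigma$. If $u\le a$ is smooth and psh on $\overline D$ and $p\ge1$, then
$$\int_{\{w<u-a-1\}}\MA(u)\le2\Lambda,\qquad\int_{\{w<-1/2,\ u\ge a-p\}}\MA(u)\le5(4p)^n\Lambda.$$
\end{lemma}

\begin{proof}
Let $t>0$ and $G=\{w<-t\}$. By (F1),
$$\int_G\MA(a)\le\int_G\MA(a+w)\le e^{-t}\int_G\MA(a)+\Lambda,$$
so $\int_G\MA(a+w)\le\Lambda/(1-e^{-t})$. For $c\ge1$ the function $a+(u-a)/c-t$ is psh, and its Monge--Amp\`ere measure is at least $c^{-n}\MA(u)$. The set where it exceeds $a+w$ lies in $G$. Hence (F1) gives
$$\int_{\{w<(u-a)/c-t\}}\MA(u)\le\frac{c^n\Lambda}{1-e^{-t}}.$$
Take $(c,t)=(1,1)$ and $(c,t)=(4p,1/4)$.
\end{proof}

For a psh function $u\not\equiv-\infty$ on $\Omega$ put $u_{[N]}=\max(u+N,0)$. The \emph{rank} of $u$ is the largest $p\in\{0,\dots,n\}$ such that $u_{[N]}(dd^cu_{[N]})^p\neq0$ for some $N>0$.

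\begin{lemma}\label{van}
Let $u$ have rank less than $p\le n$, let $L\subset D$ be compact and let $N>0$. For any smooth psh functions $\tau_\epsilon\le N$ on $D$,
$$\lim_{\epsilon\to0}\int_{L\cap\{u^\epsilon>-N\}\cap\{\tau_\epsilon>-N\}}(dd^cu^\epsilon)^p\wedge(dd^c\tau_\epsilon)^{n-p}=0.$$
\end{lemma}

\begin{proof}
Compose $\tau_\epsilon$ with a smooth convex increasing function which is the identity on $[-N,\infty)$ and is at least $-N-1$. In this way we may assume $|\tau_\epsilon|\le N+1$. Put $\Xi_\epsilon=(dd^c\tau_\epsilon)^{n-p}$, $y_\epsilon=(u^\epsilon)_{[N+1]}$ and $y=u_{[N+1]}$. Then $y_\epsilon\searrow y$ and $y(dd^cy)^p=0$.

Choose $\phi\in C_c^\infty(D)$ with $\phi\ge1_L$. Fix $\epsilon'$ and a smooth $Y$ with $y_{\epsilon'}\le Y\le y_{\epsilon'}+\epsilon'$ on $\overline D$. For $\epsilon<\epsilon'$ the integral in the lemma is at most
\begin{multline*}
\int\phi Y(dd^cy_\epsilon)^p\wedge\Xi_\epsilon=\int\phi(Y-y)(dd^cy)^p\wedge\Xi_\epsilon\\
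+\sum_{i=0}^{p-1}\int(y_\epsilon-y)\,dd^c(\phi Y)\wedge(dd^cy_\epsilon)^i\wedge(dd^cy)^{p-1-i}\wedge\Xi_\epsilon.
\end{multline*}
By \cite{BT}, $y_\epsilon\to y$ in capacity. Thus $\int_{\supp\phi}(y_\epsilon-y)\,dd^cv_1\wedge\dots\wedge dd^cv_n\to0$ uniformly for uniformly bounded psh $v_i$. It follows that the sum tends to $0$ with $\epsilon$, and that the first term on the right tends to $0$ with $\epsilon'$, uniformly in $\epsilon$.
\end{proof}

\section{Comparison of weights}

Let $\varphi_j\not\equiv-\infty$ be psh functions on $\Omega$ which increase almost everywhere to a psh function $\varphi$. Among the psh functions $\not\equiv-\infty$ lying below some $\varphi_j$, choose $u_0$ of maximal rank $\nu$, and put $q=n-\nu$. We discard finitely many $\varphi_j$ so that $u_0\le\varphi_1$.

Fix $N>0$ as in the definition of the rank of $u_0$. Let $\gamma\ge0$ be a smooth convex function which vanishes exactly on $(-\infty,-N]$, and let $\phi_0\ge0$ be a test function with
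$$\int\phi_0\,\gamma(u_0)\,(dd^c(u_0)_{[N]})^\nu\wedge\omega^q>0.$$
Exhaust $\Omega$ by connected, smoothly bounded, strictly pseudoconvex domains $D_1\Subset D_2\Subset\cdots$ with $\supp\phi_0\subset D_1$. Put $M_i=2+\max(0,\sup_{D_{i+1}}\varphi)$.

We work on $D=D_l$ with $l\ge3$, and $\epsilon$ is always small in terms of $l$. In particular $u_0^\epsilon\le\varphi_j^\epsilon<M_i$ on $\overline D_i$ for $i\le l$. Constants may depend on the data just fixed. Any dependence on other parameters is shown by subscripts, and no constant depends on $j$, $k$ or $\epsilon$.

Let $T=(dd^cu_0^\epsilon)^\nu$, and let $\theta$ be the probability measure proportional to $\phi_0\gamma(u_0^\epsilon)T\wedge\omega^q$. By the Bedford--Taylor convergence theorem, the normalizing factor stays bounded as $\epsilon\to0$. Together with (F2) this gives
\begin{equation}\label{theta}
\theta\le C\,T\wedge\omega^q,\qquad u_0^\epsilon\ge-N\ \text{ on }\supp\theta,\qquad\int|y|\,\theta\le C\int_{D_1}|y|\,d\lambda
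\end{equation}
for all psh functions $y$ on $D_1$.

\begin{lemma}\label{well}
Let $A\ge1$. For each $j$ there are $\Lambda_j>0$ and a smooth $w_j\le0$ on $\overline D$, with $\varphi_j^\epsilon+w_j$ strictly psh, such that
$$\MA(\varphi_j^\epsilon+w_j)=e^{w_j}\MA(\varphi_j^\epsilon)+\Lambda_j\theta,\qquad w_j|_{\partial D}=0,\qquad\int w_j\,\theta=-A.$$
Moreover:
\begin{enumerate}
\item[(a)] $\Lambda_j\ge1/C_l$ and $w_j\ge C_{l,A}\,\varrho$.
\item[(b)] For $i<l$ we have $\varphi_j^\epsilon+w_j\le M_{i+1}-A/C_i$ on $D_i$, and $\int_{D_i}|w_j|\,d\lambda\le C_{i,A}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $a=\varphi_j^\epsilon$, and let $w^\Lambda$ solve the first equation of Lemma \ref{dir} with $\sigma=\Lambda\theta$. Let $\hat\varrho$ be a regularized maximum of $C(u_0^\epsilon+|z|^2-C_l)$ and $C_l'\varrho$. If the three constants are chosen large in this order, $\hat\varrho$ equals the second function near $\partial D$ and the first near $\supp\theta$. By \eqref{theta} we then have $\MA(\hat\varrho)\ge\theta$, and $C_l'\varrho\le\hat\varrho\le0$. Comparing subsolutions with solutions gives
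\begin{equation}\label{barrier}
w^\Lambda+(\Lambda'-\Lambda)^{1/n}\hat\varrho\le w^{\Lambda'}\le w^\Lambda\qquad(0\le\Lambda\le\Lambda').
\end{equation}
So $\int w^\Lambda\theta$ is continuous in $\Lambda$, and it vanishes at $\Lambda=0$.

Suppose $\int w^\Lambda\theta\ge-A$. The set $L=\supp\theta\cap\{w^\Lambda\ge-2A\}$ has $\theta(L)\ge1/2$, and $a+w^\Lambda\ge-N-2A$ on $L$. By (F2), $\Lambda/2\le\int_L\MA(a+w^\Lambda)\le C_A$. Hence the value $-A$ is attained at some $\Lambda_j\le C_A$. Now \eqref{barrier} gives $w_j\ge\Lambda_j^{1/n}C_l'\varrho$, which implies (a).

For (b), note that $y=a+w_j-M_{i+1}$ is negative and psh on $D_{i+1}$, with $|w_j|\le|y|$ and $A\le\int|y|\theta\le M_{i+1}+N+A$. By \eqref{theta} and (F3),
$$\int|y|\,\theta\le C\int_{D_i}|y|\,d\lambda\le C_i\inf_{D_i}|y|\le C_i\int|y|\,\theta.$$
Both assertions follow.
\end{proof}

By (b) there is $A_0\ge1$ such that $w_j\le-4$ on $\supp\theta$ whenever $A\ge A_0$. From now on $A\ge A_0$, and for $j\le k$ we write
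$$b=\varphi_j^\epsilon,\qquad a=\varphi_k^\epsilon,\qquad\psi=b-a\le0.$$
The numbers $\Lambda_j$ play the role of capacities, and they may tend to $0$ as $D$ grows. The maximality of $\nu$ keeps their ratios bounded.

\begin{proposition}\label{ratio}
If $\epsilon$ is small enough in terms of $A,l,j,k$, then $\Lambda_k\le C_A\Lambda_j$.
\end{proposition}

\begin{proof}
Write $u=u_0^\epsilon$, $\alpha=dd^c(a+w_k)$ and $L=\supp\theta\cap\{w_k\ge-2A\}$, so that $\theta(L)\ge1/2$. We have $\alpha^n\ge\Lambda_k\theta$. Lemma \ref{point} and \eqref{theta} therefore give $\Lambda_k\theta^2\le C(T\wedge\alpha^q)(\alpha^\nu\wedge\omega^q)$. By the Cauchy--Schwarz inequality and (F2),
\begin{equation}\label{first}
\frac{\Lambda_k}4\le C\int_LT\wedge\alpha^q\int_L\alpha^\nu\wedge\omega^q\le C_A\int_LT\wedge\alpha^q.
\end{equation}

To estimate the last integral put
$$\rho=\frac{w_k}{2A}+\frac{u-a}{M_1+N}+\frac{u-M_l}{M_l+N}.$$
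Each of the three terms is nonpositive on $D$ and at least $-1$ on $L$. Also $dd^c(a+\rho)\ge\alpha/(2A)$. Let $\tilde w$ be the composition of $w_j$ with a smooth convex increasing function which is the identity on $[-4,\infty)$ and is at least $-5$. Then $b+\tilde w$ is psh.

The set $G=\{\tilde w<\rho-1/2\}$ contains $L$ and lies in $\{w_j<-1/2\}$. By Lemma \ref{well}(a) it lies in a compact subset of $D$ independent of $\epsilon$. On $G$ we have $\rho>-5$, and hence
\begin{equation}\label{onG}
u-b\ge u-a\ge-C,\qquad u\ge-C_l.
\end{equation}
Apply (F1) to $\tau=a+b+\tilde w$ and $a+b+\rho-1/2$. We obtain
\begin{align*}
(2A)^{-q}\int_LT\wedge\alpha^q&\le\int_GT\wedge(dd^c\tau)^q\\
&\le\int_GT\wedge(dd^c(b+\tilde w))^q+q\int_GT\wedge dd^ca\wedge(dd^c\tau)^{q-1},
\end{align*}
where the last term is absent if $q=0$.

The first integrand in the last line is at most $2^n\MA(u')$, where $u'=(u+b+\tilde w)/2\le b$. By \eqref{onG}, $u'\ge b-C$ on $G$. Lemma \ref{cap}, applied to $w_j$, bounds this integral by $C\Lambda_j$.

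For the second integral let $u_1=(u_0+\varphi_k)/2$. Since $u_1\le\varphi_k$, its rank is at most $\nu$. We have $T\wedge dd^ca\le2^{\nu+1}(dd^cu_1^\epsilon)^{\nu+1}$. By \eqref{onG}, $u_1^\epsilon$ and $\tau$ are at least $-C_l$ on $G$, and $\tau\le2M_l$ on $D$. By Lemma \ref{van} the second integral tends to $0$ with $\epsilon$. Since $\Lambda_j\ge1/C_l$, it is at most $\Lambda_j$ for small $\epsilon$. Now use \eqref{first}.
\end{proof}

The $L^2$ estimate for the weight $b$ controls gradients of nonpositive functions $\rho$ with $b+\rho$ psh. The functions $w_k$ and $\psi$ are not of this kind. We show that their gradients are controlled nevertheless.

\begin{proposition}\label{energy}
Let $\epsilon$ be as in Proposition \ref{ratio} and let $D'=D_{l'}$ with $l'\le l$. Let $S$ be a smooth positive $(n-1,n-1)$-form on $\overline{D'}$ such that
\begin{equation}\label{star}
\int_{D'}e^\rho\,S\wedge\big(dd^c(b+\rho)+i\partial\rho\wedge\db\rho\big)\le100
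\end{equation}
for every smooth $\rho\le0$ on $\overline D$ with $b+\rho$ psh. Put $U=D'\cap\{w_k\le-1\}\cap\{\psi\ge-2\}$. Then there is a smooth $v\le0$ on $\overline D$, with $b+v$ psh, such that $\int_{D_i}|v|\,d\lambda\le C_{i,A}$ for $i<l$ and
$$\int_Ue^v\,S\wedge\big(e^{w_k}i\partial w_k\wedge\db w_k+e^\psi i\partial\psi\wedge\db\psi\big)\le C_A.$$
\end{proposition}

\begin{proof}
Let $\hat a=a+\frac12(e^{w_k}+e^\psi)-1$ and $\beta=dd^c\hat a$. Then $a-1\le\hat a\le a$. Since $a$, $a+w_k$ and $a+\psi$ are psh,
$$2\beta\ge e^{w_k}i\partial w_k\wedge\db w_k+e^\psi i\partial\psi\wedge\db\psi.$$
Choose a smooth $\eta$ with $0\le\eta\le1$, compactly supported in $D'\cap\{w_k<-1/2\}\cap\{\psi>-3\}$, such that $\int_U(1-\eta)S\wedge\beta\le1$. For a constant $\kappa>0$ to be fixed below, solve
$$\MA(b+v)=e^v\big(\MA(b)+\kappa\,\eta\,S\wedge\beta\big),\qquad v|_{\partial D}=0.$$
Put $\alpha=dd^c(b+v)$ and $I=\int e^v\eta\,S\wedge\beta$. It suffices to bound $I$ and $\int_{D_i}|v|\,d\lambda$.

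Lemma \ref{point} with $q=1$ gives $\kappa e^v\eta(S\wedge\beta)^2\le n(S\wedge\alpha)(\alpha^{n-1}\wedge\beta)$. Multiply by $e^v\eta$, take square roots and apply the Cauchy--Schwarz inequality:
$$\kappa I^2\le n\int_{D'}e^{v/2}S\wedge\alpha\ \int e^{v/2}\eta\,\alpha^{n-1}\wedge\beta.$$
The first integral is at most $200$, by \eqref{star} with $\rho=v/2$.

For the second, note that $\alpha^{n-1}\wedge\beta\le2^n\MA(u')$, where $u'=(b+v+\hat a)/2\le a$. For an integer $p\ge0$ we have $u'\ge a-p-3$ and $w_k<-1/2$ on $\supp\eta\cap\{v\ge-p-1\}$. By Lemma \ref{cap}, applied to $w_k$, the second integral is at most $C\sum_pe^{-p/2}(p+3)^n\Lambda_k$. Thus $\kappa I^2\le C_*\Lambda_k$, where $C_*$ depends only on $n$.

Take $\kappa=\Lambda_j^2/(64C_*\Lambda_k)$. Then, by Proposition \ref{ratio},
$$I\le8C_*\Lambda_k/\Lambda_j\le C_A,\qquad\kappa I\le\Lambda_j/8.$$

Finally, $v$ solves the first equation of Lemma \ref{dir} for the weight $b$, with a form $\sigma$ of mass $\kappa I$. Lemma \ref{cap} gives
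$$\Lambda_j\,\theta(\{v<w_j-1\})\le\int_{\{v<w_j-1\}}\MA(b+w_j)\le2\kappa I\le\Lambda_j/4.$$
Since $\theta(\{w_j<-2A\})\le1/2$, there is a point of $\supp\theta$ at which $v\ge-2A-1$ and $b\ge-N$. Applying (F3) to $b+v-M_{i+1}$ on $D_{i+1}$ bounds $\int_{D_i}|v|\,d\lambda$.
\end{proof}

\section{Proof of Theorem \ref{main}(i)}

Choose $r$ sections of $E$ which are independent at some point, and $n$ holomorphic functions whose differentials are independent at some point. Outside a hypersurface they define a frame of $E$ and a local biholomorphism. The complement $\Omega$ is a Riemann domain. If $\det E$ was trivialized, we rescale one frame vector so that the frame has determinant $1$.

Square integrable holomorphic sections extend across hypersurfaces, because the metrics are locally bounded from below. So the spaces do not change if we replace $X$ by $\Omega$. From now on sections are maps $\Omega\to\C^r$, and $\langle\cdot,\cdot\rangle$ is the bilinear pairing between $E$ and $E^*$.

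We begin with Riemann surfaces.

\begin{proposition}\label{curve}
Theorem \ref{main}(i) holds if $n=1$.
\end{proposition}

\begin{proof}
The metrics $h_j(\det h_j)^s$ are again Griffiths semipositive and decreasing, so we may take $s=0$. After removing the discrete set where the Riesz measure of $\log\det g_1$ has large atoms, we may assume that $1/\det g_1$ is locally integrable. Since $g$ is locally bounded, we have locally
\begin{equation}\label{eig}
|u|^2\le\frac{C|u|^2_{g_j}}{\det g_1},\qquad|F|^2_{h_j}\le\frac{C|F|^2}{\det g_1}.
\end{equation}

We need the diamagnetic inequality
\begin{equation}\label{dia}
\big\|\nabla|y|_{g_j}\big\|_{L^2}\le2\|\partial_{\bar z}y\|_{L^2(g_j)},\qquad y\in C_c^\infty(\Omega,\C^r).
\end{equation}
For a smooth metric of seminegative curvature with Chern connection $\nabla_z$, integration by parts gives $\|\nabla_zy\|\le\|\partial_{\bar z}y\|$. Pointwise we have $|\nabla|y||\le|\nabla_zy|+|\partial_{\bar z}y|$, and \eqref{dia} follows. In general, mollify the matrix $g_j$ and add $\epsilon$ times the identity. This gives smooth seminegative metrics decreasing to $g_j$, and we pass to the limit.

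Suppose that $f\in H_0(h)$ has norm $1$ and is orthogonal to every $H_0(h_j)$. Let $m=|f|_h^2d\lambda$. Define the measurable section $\mu$ of $E^*$ by $\langle F,\mu\rangle=h(F,f)$. Then $\|\mu\|_{L^2(g_j)}\le1$.

An element of $L^2(h_j)$ which annihilates $\partial_{\bar z}C_c^\infty$ is holomorphic, so it annihilates $\mu$. By the Hahn--Banach theorem there are $y_j\in C_c^\infty(\Omega,\C^r)$ with
\begin{equation}\label{yj}
\|\partial_{\bar z}y_j-\mu\|_{L^2(g_j)}\le2/j.
\end{equation}
Put $Y_j=|y_j|_{g_j}$. By \eqref{dia}, $\|\nabla Y_j\|_{L^2}\le6$.

\emph{We claim that the $y_j$ can be chosen so that $Y_j$ is bounded in $W^{1,2}_{loc}$.} If $\Omega$ is not parabolic, this is automatic. Indeed, the Dirichlet integral of a compactly supported function then controls its $L^2$ norm on each compact set.

Suppose $\Omega$ is parabolic, and fix a disc $\Delta\Subset\Omega$. Let $\mathcal N$ be the space of holomorphic $\sigma:\Omega\to\C^r$ with $|\sigma|_g$ bounded. For such $\sigma$ the subharmonic function $|\sigma|_g$ is constant, so $\dim\mathcal N\le r$. There are test functions $\chi$, equal to $1$ on $\Delta$, with arbitrarily small Dirichlet integral. Start with $y_j$ satisfying \eqref{yj} with $1/j$, and subtract a suitable $\chi\sigma$ with $\sigma\in\mathcal N$. We can thus arrange that \eqref{yj} holds and that $y_j\perp\mathcal N$ in the unweighted space $L^2(\Delta,\C^r)$.

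By Poincar\'e's inequality it remains to bound the mean $R_j$ of $Y_j$ over $\Delta$. If $R_j\to\infty$ along a subsequence, then $Y_j/R_j\to1$ in $L^2_{loc}$. By \eqref{eig}, $y_j/R_j$ is bounded in $L^1_{loc}$ and $\partial_{\bar z}y_j/R_j\to0$ in $L^1_{loc}$. By the Cauchy--Pompeiu formula and Montel's theorem, a further subsequence of $y_j/R_j$ converges in $L^1_{loc}$ and almost everywhere to a holomorphic $\sigma$. Then $|\sigma|_g=1$ almost everywhere. So $\sigma$ is a nonzero element of $\mathcal N$ orthogonal to $\mathcal N$, which is absurd. The claim is proved.

Pass to a subsequence such that $Y_j$ converges in $L^2_{loc}$. Let $\delta>0$ and choose a compact set $K$ with $m(\Omega\setminus K)\le\delta^2$. Take a test function $\chi\ge0$ with $\|\nabla\chi\|_{L^2}\le1$ and $2c:=\min_K\chi>0$. Fix $i$ such that $m(K\cap\{Y_j\ge Y_i+c\})\le\delta^2$ for all large $j$, and put
$$\xi=\min\Big(1,\frac{Y_i+\chi}{Y_j+c}\Big).$$
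This $W^{1,2}$ function is supported in the compact set $V=\supp(Y_i+\chi)$, which does not depend on $j$. We have $m(\{\xi<1\})\le2\delta^2$. Moreover $Y_j|\nabla\xi|\le|\nabla(Y_i+\chi)|+|\nabla Y_j|$, so $\|Y_j\nabla\xi\|_{L^2}\le13$.

Since $f$ is holomorphic, $\int\langle f,\partial_{\bar z}(\xi y_j)\rangle\,d\lambda=0$. With \eqref{yj} this yields
$$1-2\delta^2\le\int\xi\,dm\le\frac2j\Big(\int_V|f|^2_{h_j}d\lambda\Big)^{1/2}+13\Big(\int_{V\cap\{\xi<1\}}|f|_{h_j}^2d\lambda\Big)^{1/2}.$$
By \eqref{eig} and dominated convergence, $|f|^2_{h_j}\to|f|^2_h$ in $L^1(V)$. Letting $j\to\infty$ gives $1-2\delta^2\le13\sqrt2\,\delta$, which is false for small $\delta$.
\end{proof}

Next we treat scalar weights in higher dimension.

\begin{proposition}\label{scalar}
Let $\Omega$ be a Riemann domain of dimension $n\ge2$, and let $\varphi_j$ and $\varphi$ be as in Section 3. Then $\bigcup_jH(\varphi_j)$ is dense in $H(\varphi)$.
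\end{proposition}

\begin{proof}
Suppose that $f\in H(\varphi)$ has norm $1$ and is orthogonal to every $H(\varphi_j)$. Let $m=|f|^2e^{-\varphi}d\lambda$ and $0<\delta<1/10$. Choose $G\in C_c(\Omega)$ with $\int|G-fe^{-\varphi}|^2e^\varphi d\lambda\le\delta^2$. Then $|\int f\overline G\,d\lambda|\ge1-\delta$, and $|\int F\overline G\,d\lambda|\le\delta\|F\|_{H(\varphi_j)}$ for all $j$ and all $F\in H(\varphi_j)$.

\emph{Step 1: test forms.} Fix $j$. By Montel's theorem there is a member $D^j$ of the exhaustion, containing $\supp G$, such that $|\int F\overline G\,d\lambda|\le2\delta\|F\|_{L^2(D^j,e^{-\varphi_j})}$ for all $F\in\mathcal O(D^j)$. A second application of Montel's theorem, with monotone convergence, shows that for small $\epsilon$ the same holds with $3\delta$ and the weight $b=\varphi_j^\epsilon$.

In this step norms and adjoints refer to $L^2(D^j,e^{-b})$. For small $\epsilon$ the function $Ge^b$ has norm at most $1+2\delta$, and we have just shown that its Bergman projection has norm at most $3\delta$. The orthogonal complement of the Bergman space is the closure of $\db^*(\operatorname{Dom}\db^*\cap\ker\db)$. Forms which are smooth up to the boundary are dense in $\operatorname{Dom}\db\cap\operatorname{Dom}\db^*$ in the graph norm \cite[Lemma 4.3.2]{CS}. Hence there is such a form $\zeta=\sum\zeta_pd\bar z_p$ with
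\begin{equation}\label{test}
\|Ge^b-\db^*\zeta\|\le4\delta,\qquad\|\db^*\zeta\|\le2,\qquad\|\db\zeta\|\le1.
\end{equation}
Define a smooth positive $(n-1,n-1)$-form $S$ on $\overline{D^j}$ by
$$S\wedge i\sum\beta_{pp'}dz_p\wedge d\bar z_{p'}=\sum\beta_{pp'}\zeta_p\bar\zeta_{p'}\,e^{-b}d\lambda.$$

We verify \eqref{star} by the usual absorption argument, cf.\ \cite{B1}. Let $\rho\le0$ with $b+\rho$ psh, and put $\tau=e^\rho/4$. Then
$$dd^c(b+\tau)\ge\tau\big(dd^c(b+\rho)+i\partial\rho\wedge\db\rho\big).$$
The adjoint for the weight $b+\tau$ has the same domain and maps $\zeta$ to $\db^*\zeta+\tau\sum\zeta_p\partial_p\rho$. The square of the modulus of this function is at most $2|\db^*\zeta|^2+\frac\tau2|\sum\zeta_p\partial_p\rho|^2$. The Morrey--Kohn--H\"ormander inequality \cite[Section 4.3]{CS} for the weight $b+\tau$ therefore gives
$$\int_{D^j}\tau e^{-\tau}S\wedge\big(dd^c(b+\rho)+\tfrac12i\partial\rho\wedge\db\rho\big)\le2\|\db^*\zeta\|^2+\|\db\zeta\|^2\le9.$$
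Since $e^{-\tau}\ge3/4$, \eqref{star} holds with $D'=D^j$. (The two results quoted from \cite{CS} have the same proofs on Riemann domains.)

\emph{Step 2: choice of parameters.} Choose $i$ with $m(\Omega\setminus D_i)\le\delta^2$. By Lemma \ref{well}(b), $w_j\ge-4$ at a point of $D_i$ implies $\varphi_1\le M_{i+1}+4-A/C_i$ there. So we can fix $A\ge A_0$ such that $m(D_i\cap\{w_j\ge-4\})\le\delta^2$ for all $j$, all $l>i$ and all small $\epsilon$.

Since $m$ is absolutely continuous, we can next fix $t\ge1$ such that every function $v$ furnished by Proposition \ref{energy} satisfies $m(D_i\cap\{v\le-t\})\le\delta^2$. With $C_A\ge1$ the constant in that proposition, put
$$\Gamma=(8e^{2+2t}C_A)^{1/2},\qquad\delta_1=\delta/\Gamma.$$

Choose $i'\ge i$ with $m(\Omega\setminus D_{i'})\le\delta_1^2$. For $l\ge i'+2$, each $w_j$ is a difference of two psh functions which are bounded in $L^1(D_{i'+1})$ uniformly in $j,l,\epsilon$. These functions $w_j$ thus form a relatively compact subset of $L^1(D_{i'})$. Hence there is a number $P$ such that among any $P$ of them two, say $w$ and $w'$, satisfy
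\begin{equation}\label{close}
m(D_{i'}\cap\{|w-w'|\ge1\})\le\delta_1^2.
\end{equation}

Choose $j_1$ with $m(\{\varphi-\varphi_{j_1}\ge1/2\})\le\delta_1^2$. By Theorem \ref{SO} and dominated convergence, we can choose $j_1<j_2<\dots<j_P$ successively so that
\begin{equation}\label{so}
\int_{D^{j_p}}|f|^2(e^{-\varphi_k}-e^{-\varphi})\,d\lambda\le\delta_1^2\qquad\text{for }k\ge j_{p+1}.
\end{equation}
Fix $D=D_l$, with $l\ge i'+2$, containing all the $D^{j_p}$. Take $\epsilon$ so small that Step 1 applies to each $j_p$, Proposition \ref{ratio} applies to each pair of these indices, and $m(D\cap\{\varphi^\epsilon-\varphi_{j_1}\ge1\})\le2\delta_1^2$.

Two of the indices, $j<k$, are such that $w_j$ and $w_k$ satisfy \eqref{close}. We use the notation $a,b,\psi$ of Section 3 for this pair and put $D'=D^j$. Let $\zeta$ and $S$ be given by Step 1, and let $v$ be given by Proposition \ref{energy}. The sets
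$$Z_1=D'\cap\big(\{w_j\ge-4\}\cup\{v\le-t\}\big),\qquad Z_2=D'\cap\big(\{w_k-w_j\ge1\}\cup\{\psi\le-1\}\big)$$
satisfy $m(Z_1)\le3\delta^2$ and $m(Z_2)\le4\delta_1^2$. Since $a\ge\varphi_k$, \eqref{so} gives
\begin{equation}\label{mass}
\int_{Z\cap\{\psi\ge-2\}}|f|^2e^{-b}d\lambda\le e^2\big(m(Z)+\delta_1^2\big)\qquad\text{for all Borel sets }Z\subset D'.
\end{equation}

\emph{Step 3: the cutoff.} Let $\chi:\mathbb R\to[0,1]$ be smooth, equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$, with $|\chi'|\le2$. Put
$$\xi=\chi(w_j+4)\,\chi(-v/t-1)\,\chi(w_k+2)\,\chi(-\psi-1).$$
Then $\xi=1$ on $D'\setminus(Z_1\cup Z_2)$, and $\supp\xi\subset\{\psi\ge-2\}$. Write $\partial\xi=\xi_1+\xi_2$, where $\xi_1$ contains the derivatives of the first two factors and $\xi_2$ those of the last two.

On $D'$ the form $\xi_1$ vanishes outside $Z_1$. By \eqref{star} with $\rho=w_j$ and with $\rho=v/t$,
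$$\int_{D'}S\wedge i\xi_1\wedge\bar\xi_1\le800(e^4+e^2).$$

Where the derivative of the third factor contributes to $\xi_2$, we have $w_k\ge-2$ and $w_j\le-3$. Hence $\xi_2$ vanishes on $D'\setminus Z_2$. It also vanishes on $D'$ outside $U\cap\{v\ge-2t\}$. Proposition \ref{energy} gives
$$\int_{D'}S\wedge i\xi_2\wedge\bar\xi_2\le\Gamma^2.$$

Denote the inner products of $L^2(D',e^{-b})$ by $(\cdot,\cdot)$. Since $f$ is holomorphic,
$$\int f\overline G\,d\lambda=\int(1-\xi)f\overline G\,d\lambda+(\xi f,Ge^b-\db^*\zeta)+(f\db\xi,\zeta).$$
Below, $C$ denotes absolute constants. The first term on the right is at most $2m(Z_1\cup Z_2)^{1/2}\le C\delta$ in modulus. The second is at most $C\delta$, by \eqref{test} and \eqref{mass}. By the Cauchy--Schwarz inequality and \eqref{mass}, the third is at most
$$\sum_{p=1}^2\Big(\int_{Z_p\cap\{\psi\ge-2\}}|f|^2e^{-b}d\lambda\Big)^{1/2}\Big(\int_{D'}S\wedge i\xi_p\wedge\bar\xi_p\Big)^{1/2}\le C\delta+C\delta_1\Gamma\le C\delta.$$
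Thus $1-\delta\le C\delta$, which is false for small $\delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(i)]
The case $n=1$ is Proposition \ref{curve}. If $n\ge2$ and $r=1$, apply Proposition \ref{scalar} to $\varphi_j=(1+s)\log g_j$.

Let $r\ge2$ and $s\ge1$. We pass to an affine chart of the projectivized bundle, as in \cite{B2}. For $x\in\C^{r-1}$ write $\hat x=(1,x)$, and define on $\Omega\times\C^{r-1}$
$$\Phi_j(z,x)=(r+1)\log|\hat x|^2_{g_j(z)}+(s-1)\log\det g_j(z).$$
Since $s\ge1$, these functions are psh, and they increase almost everywhere to the analogous function $\Phi$ for $g$.

A monomial in $x$ is square integrable against $(1+|x|^2)^{-r-1}$ exactly when its degree is at most $1$. By Fubini's theorem, every element of $H(\Phi_j)$ or $H(\Phi)$ therefore has the form $\langle F(z),\hat x\rangle$ with $F$ holomorphic. The measure $\det g\,|\hat x|_g^{-2r}d\lambda(x)$ is a fixed multiple of the Fubini--Study volume of $g$, and the mean of $|\langle F,\hat x\rangle|^2/|\hat x|_g^2$ with respect to it is $|F|_h^2/r$. Hence
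$$\int_{\C^{r-1}}|\langle F,\hat x\rangle|^2e^{-\Phi}d\lambda(x)=c_r|F|_h^2(\det h)^s,$$
and likewise for $\Phi_j$. So $F\mapsto\langle F,\hat x\rangle$ identifies $H_s(h)$ with $H(\Phi)$ and $H_s(h_j)$ with $H(\Phi_j)$, and multiplies all norms by the same constant. Proposition \ref{scalar} completes the proof.
\end{proof}

\section{Proof of Theorem \ref{main}(ii)}

Fix $0\le s<1$, and first let $n=r=2$, with coordinates $(t,w)$. The metrics will be singular along the lines $w=k$ for large integers $k$. Each of three scalar weights has poles on only two thirds of these lines, but a square integrable section has to vanish on all of them.

For $\nu=0,1,2$ the entire function
$$\sigma_\nu(w)=\frac{\sin\pi w}{\sin(\pi(w-\nu)/3)}$$
has simple zeros at the integers $k\not\equiv\nu\pmod3$, and no other zeros. Choose $\kappa\ge0$, supported in $\{|w|\le1/4\}$, such that $\log|w|^2+\kappa$ is smooth and subharmonic. The functions
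$$\phi_{j,\nu}(w)=\frac1{1+s}\Big(\log|\sigma_\nu(w)|^2+\sum_{|k|<j,\ k\not\equiv\nu}\kappa(w-k)\Big)$$
are subharmonic and increase with $j$. On each compact set they eventually equal their limit $\phi_\nu$. This limit is smooth and has period $3$, so
\begin{equation}\label{growth}
\phi_\nu(w)=\frac{4\pi}{3(1+s)}|\im w|+O(1).
\end{equation}

Put $(p_0,p_1,p_2)=(0,1,t)$ and
$$\Psi=c\log\big((1+|t|^2)(1+|w|^2)\big),\qquad c=\frac{1-s}{1+2s}>0.$$
Define $h_j$ by its dual metric
$$|u|^2_{g_j}=e^\Psi\sum_{\nu=0}^2e^{\phi_{j,\nu}(w)}|u_2+p_\nu u_1|^2,$$
and define $h$ in the same way with $\phi_\nu$. A sum of functions with psh logarithms has a psh logarithm. Also
\begin{equation}\label{det}
\det g_j=e^{2\Psi}\sum_{\mu<\nu}e^{\phi_{j,\mu}+\phi_{j,\nu}}|p_\mu-p_\nu|^2
\end{equation}
is positive almost everywhere. Hence $h_j\searrow h$. The metric $h$ is smooth, and on each compact set $h_j=h$ for large $j$.

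\begin{lemma}\label{limit}
Let $\tau=\frac{2\pi}3\cdot\frac{1+2s}{1+s}$. Then $\tau<\pi$, and $H_s(h)$ consists of the sections $(F_1(w),0)$ with
$$\int_\C\frac{|F_1(w)|^2e^{-2\tau|\im w|}}{(1+|w|^2)^{1-s}}\,d\lambda(w)<\infty.$$
In particular $\dim H_s(h)=\infty$.
\end{lemma}

\begin{proof}
The inequality $\tau<\pi$ is equivalent to $s<1$. The sum $\sum_\nu|u_2+p_\nu u_1|^2$ is comparable to $(1+|t|^2)|u_1|^2+|u_2|^2$, with absolute constants. By \eqref{growth} and the choice of $c$,
$$|F|_h^2(\det h)^s\asymp\Big(\frac{|F_1|^2}{(1+|t|^2)^2}+\frac{|F_2|^2}{1+|t|^2}\Big)\frac{e^{-2\tau|\im w|}}{(1+|w|^2)^{1-s}}.$$
Integrability in $t$ forces $F_2$ to vanish and $F_1$ to be independent of $t$. The functions $F_1=\sin(\tau'w)/w$ with $0<\tau'<\tau$ satisfy the condition in the lemma and are linearly independent.
\end{proof}

\begin{lemma}
$H_s(h_j)=\{0\}$ for every $j$.
\end{lemma}

\begin{proof}
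Let $F\in H_s(h_j)\subset H_s(h)$. By Lemma \ref{limit}, $F=(F_1(w),0)$, and the sub-mean value inequality gives $|F_1(w)|\le C(1+|w|)e^{\tau|\im w|}$.

Let $k$ be an integer with $|k|\ge j$, and let $k\equiv\nu\pmod3$. Near the point $(0,k)$ we have $e^{\phi_{j,\mu}}\le C|w-k|^{2/(1+s)}$ for both indices $\mu\ne\nu$. The vector $\ell=(1,-p_\nu)$ annihilates the $\nu$-th term of $g_j$. Together with \eqref{det}, this shows that $|\ell|^2_{g_j}$ and $\det g_j$ are both at most $C|w-k|^{2/(1+s)}$ there. Consequently
$$|F|^2_{h_j}(\det h_j)^s\ge\frac{|\langle F,\ell\rangle|^2}{|\ell|^2_{g_j}(\det g_j)^s}\ge\frac{|F_1(w)|^2}{C|w-k|^2},$$
and integrability gives $F_1(k)=0$.

It follows that $F_1(w)\prod_{|k|<j}(w-k)/\sin\pi w$ is entire. It is $O\big((1+|w|)^{2j}e^{-(\pi-\tau)|\im w|}\big)$, first outside small discs around the integers and then everywhere by the maximum principle. So it is a polynomial which tends to $0$ along the imaginary axis. Hence $F_1=0$.
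\end{proof}

For $n>2$ add $|z_3|^2+\dots+|z_n|^2$ to $\Psi$. The sections in Lemma \ref{limit} remain square integrable, and Fubini's theorem shows that $H_s(h_j)$ is still zero.

For $r>2$ take the direct sum with the standard metric on $\C^{r-2}$, which does not change the determinants. The new components are measured by $(\det h)^s$. As a function of $t$ this is comparable to $(1+|t|^2)^{c-1}$, so the new components of a square integrable section vanish. This proves Theorem \ref{main}(ii).\qed

\section{Proof of Theorem \ref{kernel} and Theorem \ref{balls}}

\begin{proof}[Proof of Theorem \ref{kernel}]
Write $\|\cdot\|_j$ and $\|\cdot\|$ for the norms of $H_s(h_j)$ and $H_s(h)$, and also for the dual norms. For $F$ in the union of the $H_s(h_j)$, dominated convergence gives $\|F\|_j\searrow\|F\|$.

Let $\ell$ be the evaluation at a point $x$ of one component in a local frame. Then $\|\ell\|_j$ increases and is at most $\|\ell\|$. Its limit is at least $|\ell(F)|/\|F\|$ for every nonzero $F$ in the union. By Theorem \ref{main}(i), $\|\ell\|_j\to\|\ell\|$. These norms are continuous in $x$, so the convergence is locally uniform by Dini's theorem.

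Let $k_j$ and $k$ represent $\ell$ in the two spaces. Then
$$\|k_j-k\|^2\le\|k_j\|_j^2-2\operatorname{Re}\ell(k_j)+\|k\|^2=\|\ell\|^2-\|\ell\|_j^2.$$
The sub-mean value inequality now gives locally uniform convergence of the kernels in both variables.

In the examples of Section 5, $K_{s,h_j}\equiv0$ for all $j$ and $K_{s,h}\not\equiv0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{balls}]
Remove a hypersurface from $X$ as in Section 4, and write $u=\tau\hat x$ with $\tau\in\C$ and $x\in\C^{r-1}$. Up to hypersurfaces, $B_j$ is the Hartogs domain $\{|\tau|^2<e^{-\varphi_j}\}$ over $\Omega\times\C^{r-1}$, where $\varphi_j=\log|\hat x|^2_{g_j}$.

The square integrable holomorphic forms of top degree on $B_j$ therefore correspond to the series $\sum_{p\ge0}F_p(z,x)\tau^p$ for which the squared norm
$$\sum_{p\ge0}\frac\pi{p+1}\int|F_p|^2e^{-(p+1)\varphi_j}d\lambda$$
is finite. The same description holds for $B$. Apply Theorem \ref{main}(i) with rank one to each $p$. We find that the Bergman spaces of the $B_j$ have dense union in that of $B$, and the formula shows that the norms decrease to the norm on $B$. The preceding proof now applies without change.
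\end{proof}

\begin{thebibliography}{99}

\bibitem{BT} E. Bedford and B. A. Taylor, \emph{A new capacity for plurisubharmonic functions}, Acta Math. 149 (1982), 1--40.

\bibitem{Bm} R. J. Berman, \emph{From Monge--Amp\`ere equations to envelopes and geodesic rays in the zero temperature limit}, Math. Z. 291 (2019), 365--394.

\bibitem{B1} B. Berndtsson, \emph{Weighted estimates for the $\db$-equation}, in: Complex Analysis and Geometry (Columbus, 1999), de Gruyter, 2001, 43--57.

\bibitem{B2} B. Berndtsson, \emph{Curvature of vector bundles associated to holomorphic fibrations}, Ann. of Math. 169 (2009), 531--560.

\bibitem{BP} B. Berndtsson and M. P\u aun, \emph{Bergman kernels and the pseudoeffectivity of relative canonical bundles}, Duke Math. J. 145 (2008), 341--378.

\bibitem{CKNS} L. Caffarelli, J. J. Kohn, L. Nirenberg and J. Spruck, \emph{The Dirichlet problem for nonlinear second-order elliptic equations II}, Comm. Pure Appl. Math. 38 (1985), 209--252.

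\bibitem{CS} S.-C. Chen and M.-C. Shaw, \emph{Partial Differential Equations in Several Complex Variables}, AMS/IP, 2001.

\bibitem{DDL} T. Darvas, E. Di Nezza and C. H. Lu, \emph{The metric geometry of singularity types}, J. Reine Angew. Math. 771 (2021), 137--170.

\bibitem{D} J.-P. Demailly, \emph{Complex Analytic and Differential Geometry}, online book, 2012.

\bibitem{DS} J.-P. Demailly and H. Skoda, \emph{Relations entre les notions de positivit\'es de P. A. Griffiths et de S. Nakano pour les fibr\'es vectoriels}, Lecture Notes in Math. 822, Springer, 1980, 304--309.

\bibitem{FW} J. E. Forn\ae ss and J. Wu, \emph{A global approximation result by Al Taylor and the strong openness conjecture in $\C^n$}, arXiv:1604.07305.

\bibitem{GL} B. Guan and Q. Li, \emph{Complex Monge--Amp\`ere equations and totally real submanifolds}, Adv. Math. 225 (2010), 1185--1223.

\bibitem{GZ} Q. Guan and X. Zhou, \emph{A proof of Demailly's strong openness conjecture}, Ann. of Math. 182 (2015), 605--616.

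\bibitem{LX} B. Lehmann and J. Xiao, \emph{Correspondences between convex geometry and complex geometry}, arXiv:1607.06161.

\bibitem{L} L. Lempert, \emph{Modules of square integrable holomorphic germs}, in: Analysis Meets Geometry, Birkh\"auser, 2017, 311--333.

\bibitem{P} D. Popovici, \emph{Sufficient bigness criterion for differences of two nef classes}, Math. Ann. 364 (2016), 649--655.

\bibitem{R} H. Raufi, \emph{Singular hermitian metrics on holomorphic vector bundles}, Ark. Mat. 53 (2015), 359--382.

\bibitem{T} B. A. Taylor, \emph{On weighted polynomial approximation of entire functions}, Pacific J. Math. 36 (1971), 523--539.

\bibitem{WF} J. Wu and J. E. Forn\ae ss, \emph{Weighted approximation in $\C$}, arXiv preprint, December 2017.

\bibitem{XY} B. Xiao and T. Yu, \emph{Global $L^2$ approximation in the Bergman spaces with values in holomorphic vector bundles}, arXiv:2610.28273.

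\end{thebibliography}

\end{document}
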